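\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\HH}{\mathcal H}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\el}{\mathsf e}
\newcommand{\st}{\mathsf{st}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
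\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\title[Growth of decomposition numbers]{The growth of decomposition numbers of cyclotomic Hecke algebras of type~$A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20G42, 20G43, 20C30}
\keywords{Cyclotomic Hecke algebras, decomposition numbers, tilting modules, Kazhdan--Lusztig polynomials}

\begin{document}

\begin{abstract}
This paper determines the order of growth of the decomposition numbers of the
cyclotomic Hecke algebras of type~$A$ at a fixed complex root of unity. The
largest decomposition number in degree~$n$ is $\exp(\Theta(n))$, whereas counting
dimensions only gives a bound of factorial size. Consequently, these algebras are
Morita equivalent to algebras of exponential dimension. We prove exponential upper
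bounds for the decomposition matrices of the $q$-Schur algebras and for their
inverses as well. The main step is an estimate for the characters of quantum
tilting modules that is uniform in the rank, which we deduce from the exactness of
convolution with central sheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The decomposition numbers of the cyclotomic Hecke algebras of type~$A$ measure how
the Specht modules break up when the Hecke parameter is a root of unity. In
characteristic zero they are the coefficients of a canonical basis, by Ariki's
proof~\cite{Ariki} of the conjecture of Lascoux, Leclerc and Thibon~\cite{LLT}.
Brundan and Kleshchev~\cite{BK} refined this by showing that the graded
decomposition numbers are parabolic Kazhdan--Lusztig polynomials. Hu and
Mathas~\cite[\S3.3]{HM} observed that, as a result, the standard tableaux of each
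shape can be divided into pieces that index bases of the composition factors of the
Specht module, and they asked for a canonical way of doing this.

These results give algorithms, but they do not say how large the answers are. That
is, they do not say how many pieces there are. In level one, a Specht module in
degree~$n$ can have dimension close to $\sqrt{n!}$ and a simple module can have
dimension one. So counting dimensions leaves open the possibility that the
decomposition numbers grow like a power of~$n!$.

The first main result of this paper shows that the true rate of growth is
exponential. We need some notation to state it. Fix an integer $e\ge2$ and a
primitive $e$th root of unity $\xi\in\C$. Let $\Lambda$ be a dominant weight of
level $\ell\ge1$ for $\widehat{\mathfrak{sl}}_e$ and let $\HH^\Lambda_n$ be the
corresponding cyclotomic Hecke algebra over~$\C$, as in \cite[\S2.2]{HM}. Its
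Specht modules $S^\blam$ are indexed by the $\ell$-multipartitions of~$n$, and
$D^\bmu$ denotes a simple module. When $\ell=1$ this algebra is the Iwahori--Hecke
algebra $\HH_n$ of the symmetric group~$\Sym_n$. Write $\len M$ for the
composition length of a module~$M$. The \emph{Plancherel measure} gives the
partition $\lambda$ of~$n$ probability $(\dim S^\lambda)^2/n!$.

\begin{MainTheorem}\label{Thm:Hecke}
There are constants $1<c<C$, depending only on~$e$, such that the following hold.
\begin{enumerate}
\item For all $\Lambda$ and $n\ge1$, every Specht module of $\HH^\Lambda_n$
satisfies $\len S^\blam\le \ell^{n/2}C^n$.
\item For all $\Lambda$ and all sufficiently large~$n$, some decomposition number
$[S^\blam:D^\bmu]$ is at least $c^n$.
\item In level one, the Plancherel probability that $c^n\le\len S^\lambda\le C^n$
tends to~$1$ as $n\to\infty$.
\end{enumerate}
\end{MainTheorem}

The substance of Theorem~\ref{Thm:Hecke} is part~(1). The lower bounds follow
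quickly from the limit shape theorem for the Plancherel measure. Although
$\HH^\Lambda_n$ has dimension $\ell^nn!$, the theorem shows that its module
category can be described by a far smaller algebra.

\begin{Corollary}\label{C:Basic}
Fix $e$ and $\Lambda$. The largest decomposition number of $\HH^\Lambda_n$, its
largest Cartan invariant and the dimension of its basic algebra are all
$\exp(\Theta(n))$. Every indecomposable projective $\HH^\Lambda_n$-module has
dimension at most $\sqrt{n!}\,\exp(O(n))$.
\end{Corollary}

We deduce Theorem~\ref{Thm:Hecke}(1) from a stronger statement about the
$q$-Schur algebra $\mathcal S_n=S_\xi(n,n)$ over~$\C$. The decomposition matrix of
$\mathcal S_n$ is square. Its inverse expresses the simple characters in terms of
Schur functions, and so gives the dimensions of the simple $\HH_n$-modules in terms
of hook length formulas.

\begin{MainTheorem}\label{Thm:Schur}
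There is a constant $C$, depending only on~$e$, such that for all $n\ge1$ every
entry of the decomposition matrix of $\mathcal S_n$, and every entry of its
inverse, has absolute value at most~$C^n$.
\end{MainTheorem}

Graded decomposition numbers have non-negative coefficients, so these upper bounds
also apply to each of their coefficients.

The decomposition numbers of $\mathcal S_n$ are the multiplicities in the
indecomposable tilting modules $T(\mu)$ for quantum~$GL_N$. Both theorems come
from the following explicit estimate, in which the rank is allowed to vary. It is
exponential in~$n$ when $N$ has order~$\sqrt n$.

\begin{MainTheorem}\label{Thm:Tilting}
Suppose that $\mu$ is a partition of $n\ge1$ with at most $N$ parts. Then every
weight space of the tilting module $T(\mu)$ for quantum $GL_N$ at~$\xi$ has
dimension at most
\[
 B(N,n)=(n+1)^N\,(N!)^3\;e^{3N(N-1)/2}\,\exp\big(4N\sqrt{n/e}\,\big).
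\]
\end{MainTheorem}

The earlier upper bounds that we know of either keep the rank fixed or concern
weights far from the walls of the dominant chamber. For a fixed root system,
Parshall and Scott~\cite{PS} bound the lengths of the indecomposable projective
modules for quantum groups and the dimensions of extension groups. When
$\mu-(e-1)\rho$ is dominant, Goodman and Wenzl~\cite[\S4]{GW} bound the
multiplicities in $T(\mu)$ by counting short paths. The difficulty in
Theorem~\ref{Thm:Tilting} lies with the other weights, such as the weight
$\mu=(n)$ that labels the trivial $\HH_n$-module. In the opposite direction,
Goertzen, Lacabanne, Tubbenhauer and Vaz~\cite{GLTV} recently showed that the
leading coefficients of the Kazhdan--Lusztig polynomials of type~$A$ grow at least
exponentially with the rank. We know of no earlier upper bound for the
decomposition numbers of $\HH_n$ that is exponential in~$n$.

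To prove Theorem~\ref{Thm:Tilting} we multiply the character of $T(\mu)$ by the
Frobenius twist of a very large Weyl character. This moves its leading terms far
from the walls, where the tilting modules are projective and can be controlled by
Steinberg's tensor product theorem. The product has coefficients of both signs in
the basis of tilting characters. The key point is that these coefficients do not
decrease in absolute value when $T(\mu)$ is replaced by the Weyl module of the same
highest weight, whose character is known.

This comparison is a consequence of Gaitsgory's theorem~\cite{Gaitsgory} that
convolution with a central sheaf is exact. The interpretation of Frobenius twists
in terms of the centre of the affine Hecke algebra is used by Leclerc and
Thibon~\cite{LT}, and the composition factors of central sheaves are studied
in~\cite{AB,GH}. The new step here is to combine these ideas to bound tilting
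characters near the walls.

Our upper bounds are proved only in characteristic zero. In particular, we do not
prove them for the symmetric groups in characteristic~$p$; see
Remark~\ref{R:CharP}. We also do not determine the best constants $c$ and~$C$, and
the question of Hu and Mathas about canonical sets of tableaux is not answered
here.

The paper is organised as follows. Section~\ref{Chap:Tilting} collects the results
on quantum groups and Kazhdan--Lusztig polynomials that we need.
Section~\ref{Chap:Central} proves the comparison between tilting and Weyl
characters, and Section~\ref{Chap:Bounds} uses it to prove
Theorem~\ref{Thm:Tilting}. Finally, Section~\ref{Chap:Growth} reduces the study of
arbitrary partitions to rank $O(\sqrt n)$, establishes the lower bounds and proves
Theorems~\ref{Thm:Hecke} and~\ref{Thm:Schur}.

\section{Tilting modules and Kazhdan--Lusztig polynomials}\label{Chap:Tilting}

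This section fixes notation and states the known results on tilting modules that
are used later. Until Section~\ref{Chap:Growth} we fix an integer $N\ge2$. (The
results are trivial when $N=1$.)

\subsection{Weights and characters}
Let $X=\Z^N$, with standard basis $\varepsilon_1,\dots,\varepsilon_N$, and set
$\rho=(N-1,\dots,1,0)$. The positive roots are $\varepsilon_i-\varepsilon_j$, for
$i<j$. Write $\beta\le\gamma$ if $\gamma-\beta$ is a sum of positive roots, and let
$\hgt(\gamma-\beta)$ be its height. A weight $\lambda$ is \textbf{dominant} if
$\lambda_1\ge\dots\ge\lambda_N$. It is \textbf{restricted} if, in addition,
$\lambda_i-\lambda_{i+1}<e$ for $i<N$ and $0\le\lambda_N<e$. Every dominant weight
is uniquely of the form $\lambda^0+e\lambda^1$, where $\lambda^0$ is restricted and
$\lambda^1$ is dominant.

For a Laurent polynomial $f=\sum_{\beta\in X}f_\beta x^\beta$ define
\[
 \|f\|_1=\sum_\beta|f_\beta|,\quad \|f\|_\infty=\max_\beta|f_\beta|,\quad
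 \overline f=\sum_\beta f_\beta x^{-\beta}\quad\text{and}\quad
 f^{[e]}=\sum_\beta f_\beta x^{e\beta}.
\]
Then $\|fg\|_\infty\le\|f\|_\infty\|g\|_1$. The \textbf{weights} of $f$ are
the $\beta$ with $f_\beta\ne0$.

Set $A_\beta=\sum_{w\in\Sym_N}\sgn(w)x^{w\beta}$. The Weyl characters
$s_\lambda=A_{\lambda+\rho}/A_\rho$, for $\lambda$ dominant, are a basis of the
symmetric Laurent polynomials. They are orthonormal for the form
\begin{equation}\label{E:Form}
 \langle f,g\rangle=\frac1{N!}\big(fA_\rho\,\overline{gA_\rho}\big)_0.
\end{equation}
The \textbf{Steinberg character} is $\st=s_{(e-1)\rho}=A_{e\rho}/A_\rho$. Set
$\sigma=\|\st\|_1=e^{N(N-1)/2}$. Observe that
\begin{equation}\label{E:Twist}
 A_{e\rho}\,s_\nu^{[e]}=A_{e(\nu+\rho)},\qquad\text{for $\nu$ dominant.}
\end{equation}

\subsection{Quantum general linear groups}
We work with finite dimensional modules for the quantum general linear group of
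rank~$N$ over~$\C$ with parameter~$\xi$, as in~\cite{Donkin}. For each dominant
weight $\lambda$ there is a simple module $L(\lambda)$, a Weyl module
$\Delta(\lambda)$, a dual Weyl module $\nabla(\lambda)$ and an indecomposable
tilting module $T(\lambda)$, all of highest weight~$\lambda$. Both
$\Delta(\lambda)$ and $\nabla(\lambda)$ have character~$s_\lambda$.

Set $t_\lambda=\ch T(\lambda)$. These characters are also a basis of the symmetric
Laurent polynomials, and $[f:t_\kappa]$ denotes the coefficient of $t_\kappa$
in~$f$. We use the following standard facts from \cite[Chapters~3 and~4]{Donkin}.

\begin{Theorem}\label{T:Quantum}\leavevmode
\begin{enumerate}
\item If $\lambda^0$ is restricted and $\lambda^1$ is dominant then
$\ch L(\lambda^0+e\lambda^1)=\ch L(\lambda^0)\,s_{\lambda^1}^{[e]}$.
\item The Steinberg module $\St=\nabla((e-1)\rho)$ is projective and injective.
Hence $\St\otimes M$ is a projective tilting module, for every module~$M$.
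\item Suppose that $\lambda$ and $\mu$ are partitions of~$n$ with at most $N$
parts. Then
\[
 (T(\mu):\nabla(\lambda))=[\nabla(\lambda'):L(\mu')],
\]
where the right hand side is a decomposition number of $\mathcal S_n$ and the
primes denote conjugate partitions.
\end{enumerate}
\end{Theorem}

By Weyl's dimension formula,
\begin{equation}\label{E:Restricted}
 \dim L(\lambda^0)\le\dim\nabla(\lambda^0)\le\sigma,
 \qquad\text{for $\lambda^0$ restricted.}
\end{equation}
If $P$ is a projective tilting module then
\begin{equation}\label{E:Hom}
 \dim\Hom(P,M)=\langle\ch P,\ch M\rangle,\qquad\text{for all modules }M.
\end{equation}
Indeed, both sides are additive in~$M$, and both are equal to
$(P:\Delta(\lambda))$ when $M=\nabla(\lambda)$.

\subsection{Tilting characters}\label{S:KL}
Let $W=\Sym_N\ltimes X$ be the extended affine symmetric group. Write
$\tau_\beta\in W$ for the element corresponding to $\beta\in X$, and let it act on
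$\mathbb R^N$ as translation by~$e\beta$. The length function and the Bruhat order
on~$W$ are those determined by the alcove
\[
 \mathcal A=\{a\in\mathbb R^N\mid a_1>\dots>a_N>a_1-e\}.
\]
For $y\in W$ let $C_y=\sum_{w\le y}P_{w,y}(1)\,w\in\Z W$ be the Kazhdan--Lusztig
basis element at $q=1$. If $s$ is a simple reflection then $sC_y=C_y$ when $sy<y$,
and $C_ys=C_y$ when $ys<y$.

Every $W$-orbit on $X$ meets the closure of~$\mathcal A$. Fix a weight $a$ in this
closure. Its stabiliser $W_a$ is a finite standard parabolic subgroup. Let $W^a$ be
the set of $y\in W$ that are longest in $yW_a$, so that $y\mapsto ya$ is a
bijection from $W^a$ to the orbit~$Wa$. The elements of $\Z W$ that are fixed by
right multiplication by $W_a$ have the two bases
\[
 \{C_y\mid y\in W^a\}\qquad\text{and}\qquad
 \Big\{M_y=\sum_{u\in W_a}yu\ \Big|\ y\in W^a\Big\}.
\]
Let $\pi_a$ be the linear map on $\Z W$ given by
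$\pi_a(w)=|W_a|^{-1}A_{wa}/A_\rho$. In particular, $\pi_a(M_y)=s_\lambda$ whenever
$ya=\lambda+\rho$ and $\lambda$ is dominant.

The next result is Soergel's character formula~\cite{Soergel}. In type~$A$, for all
$e\ge2$ and all~$N$, it follows from the theorem of Varagnolo and
Vasserot~\cite{VV}; see \cite[\S\S5 and~7]{LT}.

\begin{Theorem}\label{T:Soergel}
Suppose that $y\in W^a$ and $ya=\mu+\rho$, where $\mu$ is dominant. Then
$\pi_a(C_y)=t_\mu$.
\end{Theorem}

The other basis elements are killed by~$\pi_a$.

\begin{Lemma}\label{L:Killed}
Suppose that $y\in W^a$ and that $ya-\rho$ is not dominant. Then $\pi_a(C_y)=0$.
\end{Lemma}

\begin{proof}
Suppose first that $sy>y$ for every simple reflection $s\in\Sym_N$. Then
$y\mathcal A$ lies in the dominant chamber, so $ya$ is dominant. No such $s$
fixes~$ya$, because otherwise $sy\in yW_a$ and so $sy<y$. Hence $ya-\rho$ is
dominant, contrary to assumption. Therefore $sC_y=C_y$ for some simple reflection
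$s\in\Sym_N$. As $\pi_a(sh)=-\pi_a(h)$ for all $h\in\Z W$, the result follows.
\end{proof}

For $\nu$ dominant set $z_\nu=\sum_\beta(s_\nu)_\beta\,\tau_\beta\in\Z W$. Since
$s_\nu$ is symmetric,
\begin{equation}\label{E:Centre}
 \pi_a(z_\nu h)=s_\nu^{[e]}\,\pi_a(h),\qquad\text{for }h\in\Z W.
\end{equation}

\section{Frobenius twists and central sheaves}\label{Chap:Central}

In this section we compare the effect of multiplication by $s_\nu^{[e]}$ on tilting
characters and on Weyl characters. This is the only place where geometry is used.

\subsection{Central sheaves}
Let $\Fl$ be the affine flag variety of $GL_N$ over~$\C$, and let $\mathcal P$ be
the category of Iwahori-equivariant perverse sheaves on~$\Fl$ with coefficients in
a field of characteristic zero. The Iwahori orbits $\Fl_w$ are affine spaces
indexed by $w\in W$. Let $\IC_w$ be the corresponding simple object
of~$\mathcal P$. For an equivariant complex $\mathcal F$ define
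\[
 \chi(\mathcal F)=\sum_{w\in W}\chi_w(\mathcal F)\,w\in\Z W,
\]
where $\chi_w(\mathcal F)$ is the Euler characteristic of a stalk of $\mathcal F$
on~$\Fl_w$. The map $\chi$ takes convolution to multiplication, and
$\chi(\IC_y)=\pm C_y$ by~\cite{KL}. Consequently,
\begin{equation}\label{E:JH}
 [\mathcal F:\IC_y]=\big|\text{coefficient of $C_y$ in }\chi(\mathcal F)\big|,
 \qquad\text{for }\mathcal F\in\mathcal P.
\end{equation}

\begin{Theorem}[Gaitsgory {\cite[Theorem~1]{Gaitsgory}}]\label{T:Gaitsgory}
For each dominant weight $\nu$ there is an object $Z_\nu$ of~$\mathcal P$ such that
$\mathcal F\mapsto Z_\nu*\mathcal F$ is an exact functor from $\mathcal P$ to
itself and $\chi(Z_\nu)=\pm z_\nu$.
\end{Theorem}

In more detail, exactness is parts (a) and~(b) of the theorem cited. By part~(b),
$\chi(Z_\nu)$ is central in~$\Z W$, so it is a linear combination of translations.
By part~(d), $Z_\nu$ pushes forward to the intersection complex of a spherical
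Schubert variety in the affine Grassmannian. Up to a common sign, the Euler
characteristics of the stalks of this complex are the weight multiplicities
$(s_\nu)_\beta$, by Lusztig~\cite{Lusztig}.

\subsection{A comparison of coefficients}
We can now prove the inequality on which the paper rests.

\begin{Proposition}\label{P:Compare}
Suppose that $\lambda$, $\mu$, $\nu$ and $\kappa$ are dominant weights. Then
\[
 \big|[s_\lambda:t_\mu]\big|\cdot\big|[t_\mu s_\nu^{[e]}:t_\kappa]\big|
 \le\big|[s_\lambda s_\nu^{[e]}:t_\kappa]\big|.
\]
\end{Proposition}

\begin{proof}
Choose $a$ in the closure of $\mathcal A$ with $\lambda+\rho\in Wa$. By
Theorem~\ref{T:Soergel}, Lemma~\ref{L:Killed} and~\eqref{E:Centre}, the left hand
side is zero unless $\mu+\rho$ and $\kappa+\rho$ also belong to~$Wa$. So we can
write $\lambda+\rho=wa$, $\mu+\rho=ya$ and $\kappa+\rho=va$, where $w,y,v\in W^a$.

Let $\mathcal M_w$ be the extension by zero of the constant perverse sheaf on the
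smooth variety $\bigcup_{u\in W_a}\Fl_{wu}$. Up to shift, this is the pullback of
the standard sheaf of a Schubert cell along the smooth projection from $\Fl$ to the
partial affine flag variety of type~$W_a$. The inclusion of a Schubert cell is
affine, so $\mathcal M_w\in\mathcal P$. By construction,
$\chi(\mathcal M_w)=\pm M_w$.

Suppose that $h\in\Z W$ is fixed by right multiplication by~$W_a$. By
Theorem~\ref{T:Soergel} and Lemma~\ref{L:Killed}, the coefficients of $C_y$ and
$C_v$ in~$h$ are $[\pi_a(h):t_\mu]$ and $[\pi_a(h):t_\kappa]$, respectively. We
apply this to $h=M_w$, $z_\nu C_y$ and $z_\nu M_w$. Using \eqref{E:Centre},
\eqref{E:JH} and Theorem~\ref{T:Gaitsgory}, we obtain
\begin{align*}
 \big|[s_\lambda:t_\mu]\big|&=[\mathcal M_w:\IC_y],\\
 \big|[t_\mu s_\nu^{[e]}:t_\kappa]\big|&=[Z_\nu*\IC_y:\IC_v],\\
 \big|[s_\lambda s_\nu^{[e]}:t_\kappa]\big|&=[Z_\nu*\mathcal M_w:\IC_v].
\end{align*}
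Since convolution with $Z_\nu$ is exact,
\[
 [Z_\nu*\mathcal M_w:\IC_v]
 =\sum_{u\in W}[\mathcal M_w:\IC_u]\,[Z_\nu*\IC_u:\IC_v].
\]
Every term in this sum is non-negative. Keeping only the term $u=y$ completes the
proof.
\end{proof}

Comparing highest weights, $[s_\mu:t_\mu]=1$ and
$[t_\mu s_\nu^{[e]}:t_{\mu+e\nu}]=1$. This gives the two special cases that we
need.

\begin{Corollary}\label{C:Compare}
Suppose that $\lambda$, $\mu$, $\nu$ and $\kappa$ are dominant weights. Then
\begin{enumerate}
\item $\big|[t_\mu s_\nu^{[e]}:t_\kappa]\big|\le\big|[s_\mu s_\nu^{[e]}:t_\kappa]\big|$, and
\item $\big|[s_\lambda:t_\mu]\big|\le\big|[s_\lambda s_\nu^{[e]}:t_{\mu+e\nu}]\big|$.
\end{enumerate}
\end{Corollary}

\begin{Example}
Take $e=N=2$ and $F=s_{(1,0)}^{[2]}=x_1^2+x_2^2$. Then
$s_{(2,0)}=t_{(2,0)}-t_{(1,1)}$, while $t_{(2,0)}F=t_{(4,0)}$ and
$t_{(1,1)}F=t_{(3,1)}-2t_{(2,2)}$. Hence
$s_{(2,0)}F=t_{(4,0)}-t_{(3,1)}+2t_{(2,2)}$.
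\end{Example}

\section{Bounds for tilting modules}\label{Chap:Bounds}

This section proves Theorem~\ref{Thm:Tilting}. We first estimate the right hand
sides in Corollary~\ref{C:Compare} when $\nu$ is large, and then recover $t_\mu$
from the leading terms of $t_\mu s_\nu^{[e]}$.

\subsection{Interior weights}
Following~\cite{GW}, a weight $\kappa$ is \textbf{interior} if $\kappa-(e-1)\rho$
is dominant. The next lemma is well known; compare \cite[\S4]{GW}.

\begin{Lemma}\label{L:Interior}
Suppose that $\kappa$ is interior. Then $T(\kappa)$ is projective and
$\|t_\kappa A_\rho\|_\infty\le\sigma$.
\end{Lemma}

\begin{proof}
Write $\kappa=(e-1)\rho+\kappa^0+e\kappa^1$, with $\kappa^0$ restricted and
$\kappa^1$ dominant. By Theorem~\ref{T:Quantum}(2), the module
$P=\St\otimes L(\kappa^0+e\kappa^1)$ is a projective tilting module. It has highest
weight~$\kappa$, so $T(\kappa)$ is a summand of~$P$. By Theorem~\ref{T:Quantum}(1)
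and~\eqref{E:Twist},
\[
 A_\rho\ch P=A_{e(\kappa^1+\rho)}\ch L(\kappa^0).
\]
Hence $\|A_\rho\ch P\|_\infty\le\sigma$ by~\eqref{E:Restricted}. Up to sign, the
non-zero coefficients of $A_\rho\ch P$ are the multiplicities
$(P:\nabla(\lambda))$. These can only decrease on passing to a summand.
\end{proof}

\begin{Lemma}\label{L:Extract}
Suppose that $\kappa$ is interior and that $g$ is a symmetric Laurent polynomial.
Then $\big|[\st\cdot g:t_\kappa]\big|\le N!\,\sigma\|g\|_\infty$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:Interior}, $T(\kappa)$ is the projective cover of a simple
module~$L$. For any module $M$, the multiplicity of $T(\kappa)$ as a summand of the
projective tilting module $\St\otimes M$ is $\dim\Hom(\St\otimes M,L)$. Therefore,
by~\eqref{E:Hom} and linearity,
\[
 [\st\cdot g:t_\kappa]=\langle\st\cdot g,\ch L\rangle.
\]
By Theorem~\ref{T:Quantum}(1) and~\eqref{E:Restricted}, $\ch L=f\,s_\eta^{[e]}$,
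where $\eta$ is dominant and $\|f\|_1\le\sigma$. Now $\st\cdot A_\rho=A_{e\rho}$ and
$A_{e\rho}=\pm(x_1\dots x_N)^{e(N-1)}\overline{A_{e\rho}}$. So, by \eqref{E:Form}
and~\eqref{E:Twist},
\[
 \langle\st\cdot g,\ch L\rangle
 =\pm\frac1{N!}\Big((x_1\dots x_N)^{e(N-1)}\,g\;
   \overline{f\,A_\rho\,A_{e(\eta+\rho)}}\Big)_0.
\]
The result follows because $\|fA_\rho A_{e(\eta+\rho)}\|_1\le\sigma(N!)^2$.
\end{proof}

\subsection{Dividing by the Steinberg character}
Fix $n\ge1$. For the rest of this section set $\nu=(2n+1)\rho$ and
\[
 \mathcal I=\{\beta\in X\mid n\varepsilon_N\le\beta\le n\varepsilon_1\}.
\]
A weight is in $\mathcal I$ if its entries sum to~$n$ and all of its partial sums
lie between $0$ and~$n$. Thus $|\mathcal I|=(n+1)^{N-1}$, and $\mathcal I$ contains
every composition of~$n$ with $N$ parts. If $\beta\in\mathcal I$ then
$\beta_i-\beta_{i+1}\ge-2n$ for all~$i$, so $\beta+e\nu$ is interior.

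Define integers $K(\gamma)\ge0$ by
$\prod_{\alpha>0}(1-x^{-\alpha})^{-2}=\sum_{\gamma\ge0}K(\gamma)x^{-\gamma}$, where
the product is over the positive roots.

\begin{Lemma}\label{L:Kostant}
Suppose that $0\le e\gamma\le n(\varepsilon_1-\varepsilon_N)$. Then
$K(\gamma)\le\exp\big(4N\sqrt{n/e}\,\big)$.
\end{Lemma}

\begin{proof}
There are at most $N$ positive roots of each height. For $u>0$,
\[
 -\sum_{j\ge1}\log\big(1-\exp(-uj)\big)=\sum_{k\ge1}\frac1{k(\exp(uk)-1)}
 \le\frac{\pi^2}{6u}.
\]
Specialising $x^{-\alpha}$ to $\exp(-u\hgt\alpha)$ and using $\hgt\gamma\le Nn/e$
therefore gives
\[
 \log K(\gamma)\le \frac{uNn}e+\frac{\pi^2N}{3u}.
\]
Take $u=\pi\sqrt{e/(3n)}$ and note that $2\pi/\sqrt3<4$.
\end{proof}

\begin{Proposition}\label{P:Weyl}
Suppose that $\lambda$ is a partition of~$n$ with at most $N$ parts and that
$\beta\in\mathcal I$. Then
\[
 \big|[s_\lambda s_\nu^{[e]}:t_{\beta+e\nu}]\big|
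 \le(N!)^3\sigma\exp\big(4N\sqrt{n/e}\,\big).
\]
\end{Proposition}

\begin{proof}
We work in the ring of formal series whose weights are bounded above by a finite
set. In this ring $A_{e\rho}=x^{e\rho}\prod_{\alpha>0}(1-x^{-e\alpha})$ is
invertible. Define
\[
 \Gamma=\frac{s_\lambda s_\nu^{[e]}}{\st}
 =\frac{A_{\lambda+\rho}A_{e(\nu+\rho)}}{A_{e\rho}^2}
 =x^{-2e\rho}A_{\lambda+\rho}A_{e(\nu+\rho)}\sum_{\gamma\ge0}K(\gamma)x^{-e\gamma}.
\]
Set $\delta=e\nu-(e-1)\rho$. The factor in front of the last sum is a signed sum of
$(N!)^2$ monomials, each of weight at most
$\lambda+\delta\le n\varepsilon_1+\delta$. Hence every weight of $\Gamma$ is at
most $n\varepsilon_1+\delta$. Moreover, if $\eta\in\mathcal I+\delta$ then only
those $\gamma$ with $e\gamma\le n(\varepsilon_1-\varepsilon_N)$ contribute
to~$\Gamma_\eta$. By Lemma~\ref{L:Kostant},
\begin{equation}\label{E:Gamma}
 |\Gamma_\eta|\le(N!)^2\exp\big(4N\sqrt{n/e}\,\big),
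 \qquad\text{for }\eta\in\mathcal I+\delta.
\end{equation}

Every weight in $\mathcal I+\delta$ is dominant. Let
$g=\sum_{\eta\in\mathcal I+\delta}\Gamma_\eta m_\eta$, where $m_\eta$ is the sum of
the monomials in the $\Sym_N$-orbit of~$x^\eta$. Then $g$ is a symmetric Laurent
polynomial, its weights are at most $n\varepsilon_1+\delta$, and it agrees with
$\Gamma$ on $\mathcal I+\delta$. So $\Gamma-g$ has no weight that is greater than
or equal to $n\varepsilon_N+\delta$. The weights of $\st$ are at most $(e-1)\rho$.
It follows that the symmetric Laurent polynomial
\[
 s_\lambda s_\nu^{[e]}-\st\cdot g=\st\cdot(\Gamma-g)
\]
has no weight that is greater than or equal to $n\varepsilon_N+e\nu$.

Consequently, this polynomial involves no $t_\kappa$ with
$\kappa\ge n\varepsilon_N+e\nu$, since a maximal such $\kappa$ would be one of its
weights. In particular,
$[s_\lambda s_\nu^{[e]}:t_{\beta+e\nu}]=[\st\cdot g:t_{\beta+e\nu}]$. Applying
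Lemma~\ref{L:Extract} and~\eqref{E:Gamma} completes the proof.
\end{proof}

\subsection{Weight multiplicities}
We can now prove the last of the three theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{Thm:Tilting}]
Write $t_\mu s_\nu^{[e]}=\sum_\kappa c_\kappa t_\kappa$, where the sum is over
dominant weights $\kappa\le\mu+e\nu$. By Corollary~\ref{C:Compare}(1) and
Proposition~\ref{P:Weyl},
\begin{equation}\label{E:ckappa}
 |c_\kappa|\le(N!)^3\sigma\exp\big(4N\sqrt{n/e}\,\big),
 \qquad\text{for }\kappa\in\mathcal I+e\nu.
\end{equation}
Multiplying by $A_{e\rho}=A_\rho\,\st$ and using~\eqref{E:Twist} gives
\[
 t_\mu A_{e(\nu+\rho)}=\sum_\kappa c_\kappa\,t_\kappa A_\rho\,\st.
\]
Let $\gamma$ be a weight of~$T(\mu)$, so that $\gamma$ is a composition of~$n$. We
compare the coefficients of $x^{\gamma+e(\nu+\rho)}$ on the two sides.

On the left the coefficient is
$\sum_{w\in\Sym_N}\sgn(w)\dim T(\mu)_{\gamma+e(2n+2)(\rho-w\rho)}$. If $w\ne1$ then
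$\rho-w\rho$ has a positive entry, so the weight in this sum has an entry larger
than~$n$. Hence the coefficient is $\dim T(\mu)_\gamma$.

On the right, the weights of $t_\kappa A_\rho\,\st$ are at most $\kappa+e\rho$. So
$\kappa$ contributes only if $\gamma+e\nu\le\kappa\le\mu+e\nu$, in which case
$\kappa\in\mathcal I+e\nu$. There are at most $(n+1)^N$ such weights and they are
all interior. For each of them, $\|t_\kappa A_\rho\,\st\|_\infty\le\sigma^2$ by
Lemma~\ref{L:Interior}. Therefore, by~\eqref{E:ckappa},
\[
 \dim T(\mu)_\gamma\le(n+1)^N(N!)^3\sigma^3\exp\big(4N\sqrt{n/e}\,\big)=B(N,n),
\]
as required.
\end{proof}

Combining Corollary~\ref{C:Compare}(2) with Proposition~\ref{P:Weyl}, for
$\beta=\mu$, bounds the inverse matrix too.

\begin{Corollary}\label{C:Inverse}
Suppose that $\lambda$ and $\mu$ are partitions of~$n$ with at most $N$ parts. Then
$\big|[s_\lambda:t_\mu]\big|\le B(N,n)$.
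\end{Corollary}

\section{The growth of decomposition numbers}\label{Chap:Growth}

A partition of~$n$ can have many more than $\sqrt n$ parts, and then
Theorem~\ref{Thm:Tilting} does not give an exponential bound. In this section we
remove this difficulty and prove Theorems~\ref{Thm:Hecke} and~\ref{Thm:Schur}.

From now on, characters are symmetric functions in infinitely many
variables~\cite{Macdonald}. Let $h_k$ and $\el_k$ be the complete and elementary
symmetric functions, and let $h_\gamma$ and $\el_\gamma$ be the corresponding
products for a composition~$\gamma$. Let $p(n)=\exp(O(\sqrt n))$ be the number of
partitions of~$n$. All implied constants depend only on~$e$. The function $B(N,n)$
is increasing in both variables, and we set $B(N,0)=1$. By its definition,
\begin{equation}\label{E:Balanced}
 B(N,n)=\exp(O(n))\qquad\text{whenever }N=O(\sqrt n).
\end{equation}

\subsection{Composition lengths of Weyl modules}
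The characters $\ch L(\mu)$ of the simple modules of the algebras $\mathcal S_n$,
for $n\ge0$, are a basis of the ring of symmetric functions. Let $\len$ be the
$\C$-linear functional that sends each of them to~$1$. On the character of a module
it gives the composition length. In particular, $\len f\le\len g$ whenever $g-f$ is
Schur positive.

\begin{Lemma}\label{L:Exterior}
Suppose that $\gamma\in\N^N$, $\kappa\in\N^r$ and $|\gamma|+e|\kappa|=n$. Then
\[
 0\le\len\big(\el_\gamma h_\kappa^{[e]}\big)\le 2^{n+r\sqrt{2n}}\,p(n)B(N,n).
\]
\end{Lemma}

\begin{proof}
We have $\el_\gamma=\sum_\lambda\dim\nabla(\lambda)_\gamma\,s_{\lambda'}$, where
$\lambda$ runs over the partitions of $|\gamma|$ with at most $N$ parts. If
$L(\mu')$ is a composition factor of $\nabla(\lambda')$ then $\mu$
dominates~$\lambda$, so $\mu$ also has at most $N$ parts. By
Theorem~\ref{T:Quantum}(3), the coefficient of $\ch L(\mu')$ in $\el_\gamma$ is
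$\dim T(\mu)_\gamma$. So $\el_\gamma$ is a sum of at most $p(n)B(N,n)$ simple
characters, by Theorem~\ref{Thm:Tilting}.

By Theorem~\ref{T:Quantum}(1), each of these simple characters has the form
$\ch L(\eta^0)s_{\eta^1}^{[e]}$, with $\eta^0$ restricted. For the same reason, its
product with $h_\kappa^{[e]}$ has one simple constituent for each Schur function in
$s_{\eta^1}h_\kappa$, counted with multiplicity.

A partition of size at most~$n$ has $j\le\sqrt{2n}$ distinct parts. A horizontal
strip can add nodes to only $j+1$ of its rows, so there are at most
$\binom{k+j}j\le2^{k+\sqrt{2n}}$ ways to add a horizontal strip of size~$k$.
Applying Pieri's rule $r$ times shows that $s_{\eta^1}h_\kappa$ is a sum of at most
$2^{n+r\sqrt{2n}}$ Schur functions.
\end{proof}

\begin{Proposition}\label{P:Length}
If $\lambda$ is a partition of~$n$ then $\len\nabla(\lambda)\le\exp(O(n))$,
uniformly in~$\lambda$.
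\end{Proposition}

\begin{proof}
Set $r=\lceil\sqrt{n/e}\,\rceil$ and $N=2er$. Let
$\beta=(\lambda_1,\dots,\lambda_r)$ and let $\gamma$ be the conjugate of the
partition $(\lambda_{r+1},\lambda_{r+2},\dots)$. Then $\gamma$ has
$\lambda_{r+1}\le n/r\le er$ parts. By the Littlewood--Richardson rule, $s_\lambda$
occurs in $h_\beta\el_\gamma$. Hence
$\len\nabla(\lambda)\le\len(h_\beta\el_\gamma)$.

Since $\xi$ is a primitive $e$th root of unity,
\[
 \prod_i\frac1{1-x_iu}
 =\prod_{j=1}^{e-1}\prod_i(1-\xi^jx_iu)\cdot\prod_i\frac1{1-x_i^eu^e}.
\]
Comparing coefficients of~$u^b$ gives
\[
 h_b=\sum_{a_1+\dots+a_{e-1}+ek=b}\ \prod_{j=1}^{e-1}(-\xi^j)^{a_j}\el_{a_j}
 \cdot h_k^{[e]}.
\]
For $b\le n$ this sum has at most $(n+1)^{e-1}$ terms. Substitute it for each of
the $r$ factors of~$h_\beta$. This writes $h_\beta\el_\gamma$ as a linear
combination of at most $(n+1)^N$ products $\el_\eta h_\kappa^{[e]}$, where
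$\eta\in\N^N$, $\kappa\in\N^r$ and every coefficient has absolute value~$1$. By
Lemma~\ref{L:Exterior},
\[
 \len\nabla(\lambda)\le(n+1)^N2^{n+r\sqrt{2n}}\,p(n)B(N,n).
\]
As $r$ and $N$ are $O(\sqrt n)$, the result follows from~\eqref{E:Balanced}.
\end{proof}

\subsection{The inverse decomposition matrix}
Let $\|\cdot\|$ be the norm for which the Schur functions are orthonormal. If
$f_1,\dots,f_\ell$ are homogeneous symmetric functions whose degrees sum to~$n$
then
\begin{equation}\label{E:Norm}
 \|f_1\dots f_\ell\|\le\ell^{n/2}\|f_1\|\dots\|f_\ell\|.
\end{equation}
To see this, note that the adjoint of the $\ell$-fold multiplication map $m$ is the
$\ell$-fold coproduct. So $mm^*$ multiplies a product of $k\le n$ power sums
by~$\ell^k$, and these products are an orthogonal basis. Similarly, the map
$f\mapsto f^{[e]}$ preserves the orthogonality of this basis and multiplies the
squared norm of a product of $k$ power sums by~$e^k$. Hence
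$\|s_\eta^{[e]}\|\le e^{|\eta|/2}$ for every partition~$\eta$.

\begin{proof}[Proof of Theorem~\ref{Thm:Schur}]
Proposition~\ref{P:Length} bounds the decomposition matrix. The entries of its
inverse are the coefficients of the simple characters in the Schur basis, so it
remains to show that $\|\ch L(\eta)\|\le\exp(O(n))$ whenever $|\eta|=n$.

Write $\eta=\eta^0+e\eta^1$, with $\eta^0$ restricted, and let $\mu$ be the
conjugate of~$\eta^0$. No part of $\mu$ is repeated $e$ times, so $\mu$ has at most
$N=\lceil\sqrt{2en}\,\rceil$ parts. If $s_{\lambda'}$ occurs in $\ch L(\eta^0)$
then $\lambda$ dominates~$\mu$, so $\lambda$ has at most $N$ parts. The partitions
with at most $N$ parts are closed upwards under dominance. Inverting the
unitriangular matrices in Theorem~\ref{T:Quantum}(3) therefore shows that the
coefficient of $s_{\lambda'}$ in $\ch L(\eta^0)$ is $[s_\lambda:t_\mu]$, computed
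in rank~$N$. By Corollary~\ref{C:Inverse}, $\|\ch L(\eta^0)\|\le p(n)B(N,n)$.
Hence, by Theorem~\ref{T:Quantum}(1) and~\eqref{E:Norm},
\[
 \|\ch L(\eta)\|=\big\|\ch L(\eta^0)\,s_{\eta^1}^{[e]}\big\|
 \le2^{n/2}e^{n/2}p(n)B(N,n).
\]
By~\eqref{E:Balanced}, this is $\exp(O(n))$.
\end{proof}

\subsection{Lower bounds}
A partition is \textbf{$e$-regular} if none of its parts is repeated $e$ times. We
show that such partitions are exponentially rare for the Plancherel measure. The
related problem of finding the limit shape of the $e$-regularisation of a
Plancherel partition was solved by Rostam~\cite{Rostam}.

We use the theorem of Logan--Shepp~\cite{LS} and Vershik--Kerov~\cite{VK}. After
rescaling by~$\sqrt n$, the diagram of a Plancherel partition converges in
probability to the region under the curve $y=\phi(x)$ given by
\[
 x=\tfrac2\pi(\sin\theta-\theta\cos\theta),\qquad
 y=\tfrac2\pi\big(\sin\theta+(\pi-\theta)\cos\theta\big),
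 \qquad 0\le\theta\le\pi.
\]
This curve has slope $-(\pi-\theta)/\theta$, which tends to $-\infty$ as $x\to0$.

\begin{Lemma}\label{L:Rare}
There is a constant $b>0$ such that, for all large~$n$, a Plancherel partition
of~$n$ is $e$-regular with probability at most $\exp(-bn)$.
\end{Lemma}

\begin{proof}
Fix $0<u<1$ such that $\phi'\le-e$ on $(0,2u]$, and set
$k=\lfloor u\sqrt n\rfloor$. Let $G_j=\lambda'_1+\dots+\lambda'_j$ and
\[
 Y=2G_k-G_{2k}=\sum_{j=1}^k(\lambda'_j-\lambda'_{j+k}).
\]
If $\lambda$ is $e$-regular then $Y\le(e-1)k^2\le(e-1)u^2n$. On the other hand, by
the limit shape theorem and bounded convergence,
\[
 \lim_{n\to\infty}\frac{\mathbb E\,Y}n=\int_0^u\big(\phi(x)-\phi(x+u)\big)\,dx
 \ge eu^2.
\]
So $\mathbb E\,Y\ge(e-\frac12)u^2n$ when $n$ is large.

Realise $\lambda$ as the Robinson--Schensted shape of $n$ independent uniform
random variables. By Greene's theorem~\cite{Greene}, $G_j$ is the largest size of a
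union of $j$ decreasing subsequences. Changing one variable therefore changes $G_j$
by at most~$1$, and so changes $Y$ by at most~$3$. The bounded differences
inequality~\cite{McDiarmid} gives
$\mathbb P(Y\le\mathbb E\,Y-t)\le\exp(-2t^2/9n)$, for $t>0$. Taking $t=u^2n/2$
proves the lemma with $b=u^4/18$.
\end{proof}

\begin{Proposition}\label{P:Lower}
For all large~$n$, with Plancherel probability at least $1-1/p(n)$, the Specht
module $S^\lambda$ of $\HH_n$ satisfies $\len S^\lambda\ge\exp(bn/2)/p(n)$.
\end{Proposition}

\begin{proof}
By~\cite{DJ}, every simple $\HH_n$-module is a composition factor of a Specht
module labelled by an $e$-regular partition, or by its conjugate if the dual
convention is used. Conjugation does not change dimensions. So, by
Lemma~\ref{L:Rare}, every simple module has dimension at most
$\sqrt{n!}\,\exp(-bn/2)$. The partitions with $\dim S^\lambda<\sqrt{n!}/p(n)$ have
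total probability at most $1/p(n)$. For every other partition the result follows by
comparing dimensions.
\end{proof}

\subsection{Cyclotomic Hecke algebras}
It remains to pass from the $q$-Schur algebras to the Hecke algebras of arbitrary
level.

\begin{proof}[Proof of Theorem~\ref{Thm:Hecke}]
The Schur functor is exact, it sends each simple module to a simple module or to
zero, and it sends Weyl modules to Specht modules. So, by
Proposition~\ref{P:Length}, there is a constant $C_0$ such that
$\len S^\lambda\le C_0^n$ for every Specht module of~$\HH_n$.

Now let $\blam=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ be a multipartition of~$n$.
The length of $S^\blam$ is at most the length of its restriction to the subalgebra
$\HH_n$ of~$\HH^\Lambda_n$. For generic parameters this restriction decomposes in
the same way as the restriction from $G(\ell,1,n)$ to~$\Sym_n$. Since decomposition
maps commute with restriction, its class in the Grothendieck group of $\HH_n$ is
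$\sum_\eta c_\eta[S^\eta]$, where
$s_{\lambda^{(1)}}\dots s_{\lambda^{(\ell)}}=\sum_\eta c_\eta s_\eta$.
By~\eqref{E:Norm}, $c_\eta\le\ell^{n/2}$ for all~$\eta$. Therefore
$\len S^\blam\le\ell^{n/2}p(n)C_0^n$, which proves~(1) with $C=2C_0$.

Fix $1<c<\exp(b/2)$, enlarging $C$ if necessary so that $c<C$. Part~(3) follows
from~(1) and Proposition~\ref{P:Lower}. There are at most $p(n)$ simple
$\HH_n$-modules, so Proposition~\ref{P:Lower} also proves~(2) when $\ell=1$. In
general, $\HH_n$ is a quotient of $\HH^\Lambda_n$, and the inflation of $S^\lambda$
has the same composition factors as $S^{(\lambda,\emptyset,\dots,\emptyset)}$. So
(2) holds in every level.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Basic}]
Set $d_{\blam\bmu}=[S^\blam:D^\bmu]$. As $\HH^\Lambda_n$ is cellular, its Cartan
invariants are $\sum_\blam d_{\blam\bmu}d_{\blam\boldsymbol\nu}$. Their sum, which
is the dimension of the basic algebra, is $\sum_\blam(\len S^\blam)^2$. The
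projective cover of $D^\bmu$ has dimension $\sum_\blam d_{\blam\bmu}\dim S^\blam$,
and $\dim S^\blam\le\sqrt{\ell^nn!}$. For fixed~$\ell$ there are
$\exp(O(\sqrt n))$ multipartitions of~$n$, so all of the claims follow from
Theorem~\ref{Thm:Hecke}.
\end{proof}

\begin{Remark}\label{R:CharP}
The proof of Proposition~\ref{P:Lower} works over any field of quantum
characteristic~$e$, so the lower bounds also hold for the symmetric groups in
characteristic~$p=e$. The proof of the upper bounds does not carry over.
Proposition~\ref{P:Compare} uses the fact that the tilting characters are the
classes of \emph{simple} perverse sheaves, and this fails in positive
characteristic. We do not know whether the decomposition numbers of $\Sym_n$ in a
fixed characteristic are bounded by an exponential function of~$n$.
\end{Remark}

\end{document}
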